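# The shortest single law for lattices, and single laws in fewer variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCune, Padmanabhan and Veroff defined lattices by one identity of length 29 in 8 variables and asked whether a shorter one exists. We prove that none does. We also give a defining identity of length 29 in 7 variables, and a longer one in only 4 variables. No proof uses a computer.

## 1. Results

We write meet as juxtaposition, binding more tightly than ∨. The *length* of an identity counts occurrences of variables, operation symbols and the equality sign. A *single law* is an identity whose models are exactly the lattices.

McKenzie [4] proved that a single law exists. Padmanabhan [7] found one of length 243 in 7 variables, and McCune and Padmanabhan [5] one of length 79 in 7 variables. McCune, Padmanabhan and Veroff [6] proved that

(A) ((y∨x)x ∨ (z(x∨x) ∨ ux)v)(w ∨ (s∨x)(x∨t)) = x

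is a single law. It has length 29 and 8 variables. To my knowledge, the previous records were length 29 and, separately, 7 variables. Whether a shorter law exists is asked in [6] and in [8].

**Theorem 1.** The following identity, of length 29 in 7 variables, is a single law:

(B) ((y∨x)x ∨ (z(x∨x) ∨ ux)v)(w ∨ (y∨x)(x∨t)) = x.

**Theorem 2.** No single law has length less than 29. Thus the minimum length is exactly 29.

**Theorem 3.** There is a single law in 4 variables. There is none in 2 variables.

Theorem 2 is the main result and occupies Sections 4–6. The only result we use without proof is that (A) is a single law, and we use it only for Theorem 1. Whether three variables suffice remains open.

## 2. Proof of Theorem 1

Identity (B) is an instance of (A), so it holds in lattices. Conversely, let A be a model of (B). It suffices to prove (y∨x)x = x, since (A) then follows from (B). The opening steps below are modelled on the machine proof in [6].

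Put x′ = x∨x and Ax = {ax : a∈A}, and let

K(x) = {(zx′ ∨ ux)v : z,u,v∈A}.

A *frame* of x is a pair (e,m) = ((y∨x)x, (y∨x)(x∨t)) with y,t∈A. Then (B) says:

(∗) (e∨k)(w∨m) = x for every frame (e,m) of x, every k∈K(x) and every w.

**Step 1.** *If k∈K(x), then k has a frame with second entry x. Also K(x) ⊆ Ax′.*

Take a frame (e,m) of x. Since (e∨k)(k∨m) = x, the pair ((e∨k)k, x) is a frame of k. Applying (∗) to this frame with w = x gives k∈Ax′.

**Step 2.** *If (y∨p)p ∈ Ax′ for some y, then p∈K(x).*

Take a frame (e,m) of p with e = zx′, and put u = pp′∨pp. Then ux∈K(p), so (zx′∨ux)(w∨m) = p.

**Step 3.** Steps 1 and 2 give the following facts.

1. x′∈K(x), by taking p = x′.
2. Ax ⊆ K(x). Indeed, for p = ux we have (xx′∨p)p ∈ K(x) ⊆ Ax′.
3. x∈K(x), because (x∨x)x ∈ Ax ⊆ K(x) ⊆ Ax′.
4. If e = (y∨x)x, then x∈K(e), because e ∈ K(e) ⊆ Ae′.

**Step 4.** *If (e,m) is a frame of x and m′∈K(x), then m′ = x′x′.*

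Put p = m′. By (∗), both (e∨p)p and (e∨p)(p∨m) equal x. So (x,x) is a frame of p, and x ∈ Ap ⊆ K(p). Applying (∗) at p with k = w = x gives x′x′ = p.

**Step 5.** By fact 3 and Step 1, x has a frame (e₀,x). Fact 1 and Step 4 give x′x′ = x′ for every x.

Let e = (y∨x)x. Since e lies in both Ax and Ax′, we have e′ = (e∨e)e′ ∈ K(x). By fact 4 and Step 1, e is the second entry of a frame of x. Step 4 now gives e′ = x′x′ = x′.

In particular e₀′ = x′. Applying (∗) to the frame (e₀,x), with k = e₀ and w = x, gives x = e₀′x′ = x′x′ = x′. So ∨ is idempotent, and e = e′ = x′ = x. ∎

## 3. Proof of Theorem 3

Let Z be the three-element cycle 0<1<2<0, in which the meet and join of a pair are its smaller and larger member [2]. It is not a lattice, but its two-generated subalgebras are lattices. Hence no single law has only two variables.

For four variables we use a majority term, following the idea of [5,7]. Define

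- K₁(x) = x((x∨y)(x∨v)), K₂(x) = x∨(xy∨xv), K₃(x) = x∨(xy)v;
- K(x,y,v) = K₁(K₂(K₃(x)));
- μ(a,b,c) = (a∨b)c ∨ ab;
- N(x,y,v) = μ(y, K(x,y,v), K(x,y,v));
- m(a,b,c) = μ(a, K(b,a,b), K(c,a,c));
- D(x) = m(x,x,x).

These definitions are arranged so that

(3.1) N(p,y,p) and m(y,p,p) are the same term.

Let F₀,…,F₁₁ be the following terms in x and y: the five terms xx, x(x∨y), x(y∨x), (x∨y)x, (y∨x)x; their five duals; m(x,y,x); and finally F₁₁ = x. Put

H₀ = F₀, Hᵢ = m(Dⁱ⁻¹Fᵢ, Dⁱ⁻¹v, Hᵢ₋₁) for 1 ≤ i ≤ 11,

G(x,y,v) = N(H₁₁, y, D¹¹v).

We claim that

(C) m(G(Dx,y,v), G(Dx,y,v), u) = x

is a single law. In lattices K = x, both μ and m are majority terms, and D, N, Fᵢ, Hᵢ and G all equal x. So (C) holds in lattices.

Now assume (C). Taking u = G(Dx,y,v) gives D(G(Dx,y,v)) = x. Thus D is surjective and injective, and G(x,y,v) = D⁻²x. Substituting this in (C) gives

(3.2) m(p,p,u) = Dp.

Take v = x. Then H₁₁ = D¹¹x by (3.2), so (3.1) gives m(y,D¹¹x,D¹¹x) = D⁻²x. The right side does not depend on y, and D is onto. Hence

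(3.3) m(y,p,p) = Dp and D¹² = D⁻².

Next take v = Fᵢ(x,y). Then Hᵢ = Dⁱv, by (3.2) if i ≥ 1 and trivially if i = 0. By (3.3), Hⱼ = Dʲv for all j ≥ i. So D¹²x = G(x,y,v) = D¹²v, and therefore Fᵢ(x,y) = x for every i.

We now have both idempotent laws, all eight absorption laws, and m(x,y,x) = x. Consequently D is the identity map, every Hᵢ equals x, and μ(y,p,p) = p. Thus G = x reduces to K(x,y,v) = x.

By absorption, the four conditions xy = x, yx = x, x∨y = y and y∨x = y are equivalent. Write x ≤ y for them. This relation is reflexive and antisymmetric. Also xy is a lower bound and x∨y an upper bound of x and y.

If x ≤ y and x ≤ v, then K₃(x) = K₂(x) = x, so x = K₁(x) = x(yv). Hence meets are greatest lower bounds, and so K₁(x) = x always. Now x ≤ K₃(x) and K₃(x) ≤ K₂(K₃(x)) = x. Therefore K₃(x) = x and K₂(x) = x always.

The first of these identities shows that v ≤ y ≤ x implies v ≤ x. The second shows that y,v ≤ x implies y∨v ≤ x. So the algebra is a lattice. ∎

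## 4. Necessary conditions on a single law

### 4.1 Normal form

One side of a single law must be a variable. Otherwise the law holds on {0,1} with both operations constantly 0. Write the law as τ = x. Its length is 2|τ|+1, where |τ| is the number of leaves of τ. We must prove |τ| ≥ 14.

A *blank*, written □, is a variable other than x that occurs only once in the whole term. Define three classes of terms:

- U ::= x | UU | U∨□ | □∨U
- L ::= x | L∨L | L□ | □L
- E ::= x | EU | UE | E∨L | L∨E

In lattices, U-terms are ≥ x, L-terms are ≤ x, and E-terms equal x. The next lemma refines a remark in [6].

**Lemma 4.** If τ = x holds in lattices, then τ arises from an E-term by substituting terms for blanks.

*Proof.* Work in the two-element lattice. Call a term *high* if it is 1 when x = 1 and all other variables are 0. Define *low* dually.

A high variable is x, a high meet has two high children, and a high join has a high child. By induction, high terms are instances of U-terms. Dually, low terms are instances of L-terms.

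The term τ is both high and low. If it is a meet, both children are high and one is also low. The case of a join is dual. Induction finishes the proof. ∎

Call an E-term τ an *axiom* if τ = x is a single law. Applied to a single law, Lemma 4 yields an axiom with no more leaves. So it suffices to consider axioms. Axioms are preserved by duality, by reversing all meets, and by reversing all joins.

Fix a derivation of τ in the grammar. Its nested E-terms form the *spine*, which ends at a leaf x. The U-terms and L-terms attached to the spine are the *sides*.

A U-term is *tight* if some leaf x is reached from its root through meets only, and *loose* otherwise. In particular x is tight. A *U-fork* is a meet of two loose U-terms. Tight and loose L-terms, and *L-forks*, are defined dually. A loose term has at least two leaves, and a fork has at least four.

The path from the root of τ to a leaf consists of left and right meet steps and left and right join steps.

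### 4.2 Six tests

**Lemma 5.** Every axiom has the following properties.

- **(a)** Some U-side contains a U-fork, and some L-side contains an L-fork.
- **(b)** Some L-side contains a subterm L□.
- **(c)** Every path to a leaf x uses both directions of at least one operation.
- **(d)** No path to a leaf x consists only of meet steps.
- **(e)** No path to a leaf x consists of k ≥ 1 meet steps in one direction followed only by join steps.
- **(f)** Some blank is joined with a loose U-term or met with a loose L-term.

*Proof.* Assuming a property fails, we give a nonlattice satisfying τ = x.

(a) In the five-element lattice 0 < a,b < c < 1, redefine a∨b = b∨a = 1. U-terms are still ≥ x. If there is no L-fork, induction shows that the L-terms occurring in L-sides are ≤ x and that the tight ones equal x. So τ = x. The case of U-forks is dual.

(b) In the four-element Boolean lattice with atoms a and b, redefine ab = b and ba = a. Each meet equals one of its factors and is below its right factor. So U-terms are ≥ x, and L-terms built without L□ are ≤ x. Hence τ = x.

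(c) On a two-element set, interpret both operations as projections that follow the path.

(d) On {0,1}, keep the meet and make the join constantly 1. This can only increase the value of τ, so τ ≥ x. The path gives τ ≤ x.

(e) By (d), assume there is a join step. Take the absolutely free algebra with a binary operation ∨ and a unary operation g. If a has a subterm p at the position described by the join steps, put f(a) = gᵏ⁻¹(p). Put f(g(a)) = a, and define f arbitrarily elsewhere. Set ab = f(a) or ab = f(b), according to the direction of the meet steps. Then τ = x.

(f) Use the cycle Z of Section 3. If (f) fails, induction shows that the U-terms occurring in U-sides take values in {x, x+1}, and the tight ones equal x. The dual statement holds for L-terms. So τ = x. ∎

### 4.3 Weighted models

For a nonzero integer vector W = (α,β,γ,δ), define operations on ℤ by

ab = min(a+α, b+β), a∨b = max(a+γ, b+δ).

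This is not a lattice, since commutativity and idempotence would force W = 0.

Give left meet, right meet, left join and right join steps the weights α, β, γ and δ respectively. The *weight* of a leaf is the sum along its path. Translations commute with min and max. So a term is evaluated by adding to each leaf its weight and then evaluating in the chain ℤ. Consequently:

> τ is not an axiom if its spine leaf has weight 0, the leaves x in U-sides have weight ≥ 0, and the leaves x in L-sides have weight ≤ 0.

We then say that W *excludes* τ. The following terms will recur:

- E₀ = (y∨x)x and L₀ = xz∨ux;
- Q₁ = w∨(s∨x)(x∨t) and Q₂ = w∨(x∨s)(x∨t);
- Q₃ = (s∨x)(t∨x)∨w and Q₄ = (x∨s)(t∨x)∨w.

The table gives the weights of their leaves x, from left to right, when they occur in a term (E∨L)Q.

| Vector | E₀ | L₀ | First x of Q₁, Q₂, Q₃, Q₄ | Second x of Qᵢ |
|---|---|---|---|---|
| W₁ = (−3,−1,4,2) | 0, 0 | 0, 0 | 0, 2, 2, 4 | 4 |
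| W₂ = (−1,−1,2,0) | 0, 0 | 0, −2 | −2, 0, 0, 2 | 0 |
| W₃ = (−1,−1,2,1) | 1, 0 | 1, 0 | 0, 1, 1, 2 | 1 |
| W₄ = (−1,−1,1,1) | 0, −1 | 0, 0 | 0, 0, 0, 0 | 0 |
| W₅ = (−3,1,5,1) | 0, 3 | 0, 0 | 0, 4, 4, 8 | 8 |
| W₆ = (−1,−1,0,2) | 0, −2 | 0, 2 | 2, 0, 0, −2 | 0 |

We also use the natural central groupoid [1] on {0,1}², with (a₁,a₂)(b₁,b₂) = (a₂,b₁). It satisfies (ux)(xt) = x. Taking the left or right projection as join gives nonlattices Γ_left and Γ_right.

## 5. Tree models

Angle brackets mean "in either order". For example, ⟨s∨x⟩ is s∨x or x∨s, and ⟨zx⟩ is zx or xz.

**Lemma 6.** None of the following terms is an axiom.

- **(T1)** (E₀∨(zx∨S))Qᵢ, where S is (ux)v or v(xu), and 1 ≤ i ≤ 4.
- **(T2)** (E₀∨((x∨x)z∨ux))Qᵢ, where 1 ≤ i ≤ 4.
- **(T3)** (((y∨x)⟨r∨x⟩)x∨L₀)((t∨xx)∨w).
- **(T4)** (((y∨x)⟨r∨x⟩)x∨L₀)(w∨(xx∨t)).
- **(T5)** ((y∨xx)x∨L₀)Qᵢ, where i = 2,3,4.
- **(T6)** (((y∨x)x)x∨L₀)Qᵢ, where i = 2,3,4.
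- **(T7)** (E₀∨L₀)Q, where Q is w∨V(x∨t) or V(t∨x)∨w, and V = ⟨s∨xx⟩.

*Proof.* Let T be the set of finite trees built from one atom by two free binary constructors, the *join* a∨b and the *bracket* [a,b]. Write a ≺ b if a is a proper subtree of b.

We interpret ∨ as the constructor, so the resulting algebra is never a lattice. The meet will be ab = [a,b], except on specified pairs. Models of this general kind are known from work on Austin identities [3]. The inductive definition used for (T4)–(T7) is of the same kind as in [9].

**(T1).** Define d: T→ℤ by d(atom) = 0 and

d(a∨b) = max(d(a),d(b))+1, d([a,b]) = min(d(a),d(b))−1.

Make the exception ab = p when a = [c,p]∨l with d(l) ≤ d(p) ≤ d(c) and d(p) < d(b). In that case d(a) is d(p) or d(p)+1. So for all a and b,

min(d(a),d(b))−1 ≤ d(ab) ≤ min(d(a), d(b)−1).

The meet (y∨x)x is not exceptional, since that would require d(x) ≤ d(p) < d(x). Thus E₀ = [y∨x,x].

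The displayed bounds give d(zx), d(S) ≤ d(x)−1, so d(zx∨S) ≤ d(x). They also give d(Qᵢ) ≥ d(x)+1. Hence the outermost meet is exceptional, with value x.

**(T2).** Make the exception ab = p when a = e∨l, where l = [p∨p,c]∨c′ and e ≠ l. Then (x∨x)z = [x∨x,z]. The value of E₀ is a bracket or a proper subtree of x, so it differs from [x∨x,z]∨ux. Hence the whole term has value x.

**(T3).** Make the exception ab = p when b = (c∨[p,p])∨c′ and a ≠ b. Then xx = [x,x]. A meet with right factor x is a bracket or a proper subtree of x, so it differs from t∨[x,x]. The two outermost factors therefore differ, and their meet is x.

**A common construction for (T4)–(T7).** Each of these terms has the form (Cx∨L₀)Q. For a tree a = [c,p]∨l, put ρ(a) = p.

Let R be a set of pairs (a,b) with ρ(a) defined. Temporarily let the meet of a and b be multivalued. It has the *formal* value [a,b] and, if (a,b)∈R, also the *reduced* value ρ(a). For a term S, let S(p) be its set of values when x = p and the blanks range over T.

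These sets increase with R. So there is a least R containing every pair

([c,p]∨l, q) with c∈C(p), l∈L₀(p), q∈Q(p).

By minimality, R consists exactly of these pairs:

(5.1) If (a,b)∈R and p = ρ(a), then a = [c,p]∨l with c∈C(p), l∈L₀(p) and b∈Q(p).

We will prove

(†) (c,x) ∉ R whenever x∈T and c∈C(x).

This suffices. Define a single-valued meet by ab = ρ(a) on R and ab = [a,b] elsewhere. By (†), Cx evaluates to some [c,x] with c∈C(x). The two outermost factors then form a pair in R, and their meet is x.

From (5.1) we obtain:

(5.2) Every element of L₀(p) is a join l₁∨l₂. Here l₁ = [p,z], or else l₁ = ρ(p) with (p,z)∈R. Also l₂ = [u,p], or else p∈Q(l₂).

(5.3) If p is a bracket, then p ≺ l for every l∈L₀(p). For every p we have p ∉ L₀(p).

The first assertion of (5.3) holds because ρ(p) is undefined. The second holds because the left child of p can be neither [p,z] nor ρ(p).

**(T4).** Suppose c∈C(x) and (c,x)∈R, and put p = ρ(c). Since c is a join, it is a reduced value of (y∨x)⟨r∨x⟩. So x∈L₀(c).

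Also x∈Q(p), so x = w∨Y, where Y = n∨t and n is [p,p] or ρ(p). As Y is a join, (5.2) gives c∈Q(Y). Thus c = w′∨(n′∨t′), where n′ is [Y,Y] or ρ(Y). On the other hand, the right child of c lies in L₀(p), so n′ is [p,z] or ρ(p). These two descriptions of n′ conflict:

- If n = [p,p], then p ≺ Y and n′ is [Y,Y] or p. Neither is [p,z] or ρ(p).
- If n = ρ(p) and n′ = ρ(Y), then n′ ≺ ρ(p) ≺ p. Again n′ is neither [p,z] nor ρ(p).
- If n = ρ(p) and n′ = [Y,Y], then ρ(p) ≺ n′, so n′ = [p,z]. This gives p = Y = ρ(p)∨t, contrary to the definition of ρ.

This proves (†) for (T4).

**(T5)–(T7).** In these cases Q = w∨M with M = V(x∨t), or Q = M∨w with M = V(t∨x). By (5.1), reduced values m∈M(p) are restricted as follows.

- For Q₂ and Q₄, we must have p = [c,m] for some c.
- For Q₃, we must have p∈L₀(m).
- In (T7) there are none, provided (p,p) ∉ R. Indeed, every value of V is then s∨[p,p] or [p,p]∨s. But [p,p] is neither a join nor of the form [y∨m,m].

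*Claim 1: R contains no pair (a,a).*

Take a smallest counterexample a = [c,p]∨l. Then a∈Q(p). So M(p) contains m = l if Q = w∨M, and m = [c,p] if Q = M∨w. This m is not a formal value, because l is a join and p ≠ t∨p. So it is reduced.

For Q₂ we get p = [c′,l], contradicting (5.3). For Q₄ we get p = [c′,[c,p]], which is impossible. For Q₃ we get p∈L₀([c,p]), contradicting (5.3). In (T7), minimality gives (p,p) ∉ R, so there is no reduced value. This proves Claim 1.

In particular, in (T7) all values of M are formal.

*Claim 2: Let l₁∨l₂ ∈ L₀(p)∩Q(p). Put m = l₁ if Q = M∨w, and m = l₂ if Q = w∨M. Then m is a reduced value in M(p).*

Certainly m∈M(p). Suppose it is formal. Then m = [v,j] with p ≺ v and p ≺ j, so m is none of [p,z], ρ(p), [u,p]. By (5.2), we must have Q = w∨M and p∈Q(m).

Thus p = w∨m′ with m′∈M(m). If m′ is formal, then m ≺ m′. If m′ is reduced, then Q = Q₂ and m′ = j. Either way p ≺ m′ ≺ p, a contradiction. This proves Claim 2.

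Now suppose c∈C(x) and (c,x)∈R.

In (T5), c = y∨[x,x] by Claim 1. Its right child is not a join, contradicting (5.1) and (5.2).

In (T7), c = y∨x, so x ∈ L₀(p)∩Q(p) for p = ρ(c). This contradicts Claim 2, since M has no reduced values.

In (T6), the join c is a reduced value of (y∨x)x. So x ∈ L₀(c)∩Q(c), and Claim 2 gives a reduced value m∈M(c). As c is not a bracket, Q = Q₃ and c∈L₀(m). Moreover m is the left child of x. By (5.3), m is not of the form [c,z], so m = ρ(c).

By (5.1), the left child of c is [c′,m] with c′∈C(m). Since c∈L₀(m), (5.2) forces c′ = m. So m∈C(m). A tree m cannot be a formal value of (y∨m)m, so it is a reduced value. This gives m∈L₀(m), contradicting (5.3).

Thus (†) holds in every case. ∎

## 6. Proof of Theorem 2

Let τ be an axiom with the fewest leaves, and suppose |τ| ≤ 13. By minimality, τ is not obtained by substitution from a shorter E-term. The letters (a)–(f) refer to Lemma 5.

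By the symmetries, we may assume that the root of τ is a meet whose right factor is a side Q.

### 6.1 Branches

Consider a U-side reached from the root by one or more meet steps, all in the same direction. Its *branch* continues in that direction at meets and takes the nonblank child at joins, ending at x. By (c), the branch contains join steps in both directions. By (e), it contains a meet below a join.

Hence such a side has at least four leaves. If it has exactly four, its only meet has a child x, so it contains no fork.

For Q the branch goes right at meets. The short possibilities are as follows.

**If |Q| = 4,** then Q is one of

w∨x(x∨t), x(t∨x)∨w, w∨(xx∨t), (t∨xx)∨w.

If |Q| ≤ 6, every subterm hanging off the branch has at most three leaves. So any fork lies on the branch, and it is not the last operation there.

**If |Q| = 5 and Q contains a fork,** the branch must read join, fork, join. So Q is one of Q₁,…,Q₄.

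**If |Q| = 6 and Q contains a fork,** five leaves hang off the branch, at least two of them at the fork. There are three possibilities.

1. The branch has three operations. Then Q = w∨V(x∨t) or Q = V(t∨x)∨w, where V is loose and |V| = 3.
2. The branch has three joins and the fork. The fork has left child ⟨s∨x⟩ and is neither first nor last.
3. The branch has two joins J, the fork F with left child ⟨s∨x⟩, and a meet X with left child x. The right child of F is loose, so F is immediately followed by J. By (d), X is not first. The order from the top is therefore FJJX, FJXJ, JFJX or JXFJ.

### 6.2 Reduction to τ = (E∨L)Q

Follow the spine as long as it takes left meet steps. This gives

τ = (⋯(PUₖ)⋯U₁)Q, with k ≥ 0.

By (a), P has a side containing an L-fork.

Suppose P is a meet. Then P = UE with U a side. We have |E| ≥ 5, and |U|,|Q| ≥ 4 by §6.1. So equality holds throughout and k = 0. There is then no U-fork, contradicting (a).

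Thus P is a join. Reversing all joins if necessary, write P = E∨L with L a side. By (c), the leftmost leaf of E is a blank, and L ≠ x. By (e), the spine of E contains a meet. Therefore

|E| ≥ 3, |L| ≥ 2, and |E| ≥ 6 if a side of E contains an L-fork.

In particular |P| ≥ 7.

If k ≥ 1, then |U₁| ≥ 2 by (d). This forces k = 1, |P| = 7, |U₁| = 2 and |Q| = 4. Again there is no U-fork, because P would need nine leaves to contain both kinds of fork.

Hence τ = (E∨L)Q.

### 6.3 Case I: Q contains no fork

The spine leaf, Q, a U-fork and an L-fork already account for 13 leaves. So there are exactly three sides, each with four leaves. Since the leftmost leaf is a blank, E = ((y∨x)⟨r∨x⟩)x.

Also L = ⟨zx⟩∨⟨ux⟩. Its right summand is ux by (c), and then its left summand is xz by (b). So L = L₀.

Condition (f) eliminates the first two four-leaf forms of Q. The other two give (T4) and (T3).

### 6.4 Case II: Q contains a fork and L does not

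Now |E| = 6, |L| = 2 and |Q| = 5. So Q is some Qᵢ, and L = ux by (c).

The sides of E are a four-leaf L-fork F and the U-side x. Since its leftmost leaf is a blank, E is (F∨x)x or F∨xx. The first is an instance of E₀, contrary to minimality. In the second, (c) and (b) force F = zx∨xv. Thus

τ = (((zx∨xv)∨xx)∨ux)Qᵢ.

Under W₆, the five leaves x of the left factor have weights −2, 0, 0, 0, 0. So W₆ excludes i = 1,2,3. For i = 4, τ evaluates in Γ_left to (zx)(xt) = x.

### 6.5 Case III: both Q and L contain forks

Here |E| ≥ 3, |L| ≥ 4 and |Q| ≥ 5. At most one of these bounds is exceeded, and only by one.

If |E| = 3, then E = E₀. If |E| = 4, its sides have sizes (3) or (2,1), since E contains a blank. Recall that its leftmost leaf is a blank and its spine contains a meet. This leaves the following terms.

- With one side: (y∨⟨v∨x⟩)x, ((y∨x)∨v)x, (y∨xx)x, ((y∨x)x)x.
- With two sides: ((y∨x)x)x, (y∨x)(xx), (y∨x)(x∨x), yx∨xx, (y∨x)x∨x, (yx∨x)x.

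The last two are ruled out by (e) and by minimality, respectively. None of the remaining terms has an L-side containing L□. So whenever |L| = 4, conditions (c) and (b) give L = L₀, as in Case I.

**III.1. |L| = 4 and |Q| = 5.** Then τ = (E∨L₀)Qᵢ. The following table covers every remaining E. In a spine subterm xx we may take the left x as the spine leaf.

| E | Excluded by | Weights of the leaves x of E |
|---|---|---|
| E₀ | W₁ | 0, 0 |
| (y∨⟨v∨x⟩)x or ((y∨x)∨v)x | W₁ | 2 or 4, then 0 |
| (y∨x)(xx) | W₅ | 0, 0, 4 |
| (y∨x)(x∨x) or yx∨xx | W₄ | 0, 0, 0 |
| (y∨xx)x | Γ_right if i = 1; otherwise (T5) | |
| ((y∨x)x)x | Γ_right if i = 1; otherwise (T6) | |

In both uses of Γ_right, τ evaluates to (ux)(xt) = x.

**III.2. |L| = 5.** Then τ = (E₀∨L)Qᵢ. Either L is ⟨F∨x⟩ or ⟨Fv⟩ for a four-leaf fork F, or L is itself a fork with summands of sizes 2 and 3. A loose three-leaf L-term either has two blanks or is ⟨z(x∨x)⟩. So the following list is exhaustive.

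- *L = ⟨F∨x⟩.* This violates (e).
- *L = ⟨Fv⟩, or L is a fork whose left summand has two blanks.* Use W₃. A leaf x below two meets of L has weight at most −3+1+2 = 0. The leaf x in a two-leaf right summand of L has weight 0. So W₃ excludes τ.
- *The left summand is ⟨z(x∨x)⟩.* By (c) and (b), L = (x∨x)z∨ux. This is (T2).
- *The right summand is ⟨u(x∨x)⟩.* By (c) and (b), L = xz∨u(x∨x). Under W₂ its leaves x have weights 0, 0, −2, which excludes i = 2,3,4. For i = 1, τ = x holds in Γ_right.
- *The right summand S has two blanks, and the left summand is xz.* Under W₁, the two leaves x of L have weights 0 and at most −1. So W₁ excludes τ.
- *The right summand S has two blanks, and the left summand is zx.* Condition (c) rules out S = (xu)v, and (b) rules out S = v(ux). The other two choices give (T1).

**III.3. |Q| = 6.** Then τ = (E₀∨L₀)Q. The vector W₁ excludes τ whenever all leaves x of Q have nonnegative weight. In all three possibilities of §6.1, the leaf ending the branch has weight at least −3+4+2 > 0. We check the other leaves.

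1. If V has two blanks, its leaf x has weight at least −1+2−3+2+2 = 2, so W₁ applies. Otherwise V = ⟨s∨xx⟩, which gives (T7).
2. The leaf x in ⟨s∨x⟩ has weight at least −1+2−3+2 = 0, so W₁ applies.
3. The orders FJXJ and JXFJ violate (f). In the other two orders, the left child of X has weight −1−1+4+2−3 = 1.
   - For JFJX, the leaf x in ⟨s∨x⟩ has weight at least 0, as in item 2, so W₁ applies.
   - For FJJX with left factor x∨s, that leaf has weight −1−3+4 = 0, so W₁ applies.
   - For FJJX with left factor s∨x, τ evaluates in Γ_right to (ux)(xq) for some q, which equals x.

Every case is contradictory. Hence every axiom has at least 14 leaves, and every single law has length at least 29. Identities (A) and (B) attain this bound. ∎
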